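\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\VaR}{V@R}
\DeclareMathOperator{\MDA}{MDA}
\DeclareMathOperator{\RV}{RV}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hC}{\widehat C}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}

\title{Asymptotic Diversification of Value-at-Risk\\ under Arbitrary Dependence}
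\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For portfolios dominated by risks with a common Fr\'echet tail index $\alpha$, Chen, Cheung, Ling, Tang and Yam proved that, under regularly varying Archimedean survival dependence, Value-at-Risk (V@R) is asymptotically superadditive if $\alpha<1$, additive if $\alpha=1$, and subadditive if $\alpha>1$. We determine what holds for an arbitrary copula. Every copula that is not upper tail comonotonic has two critical indices $0\le\alpha_-\le1\le\alpha_+\le\infty$: superadditivity holds for all marginals of index $\alpha$ exactly when $\alpha\le\alpha_-$, and subadditivity exactly when $\alpha\ge\alpha_+$. Every such pair occurs. Moreover, the following are equivalent for a copula $C$: i) the three-way classification holds; ii) it holds for Pareto marginals with $\alpha=1$; iii) aggregation preserves one, or every, Fr\'echet maximum domain of attraction; iv) $u\mapsto1-C(1-ux_1,\ldots,1-ux_d)$ is regularly varying at zero with index one for all positive $x_1,\ldots,x_d$. We prove the formula for the diversification ratio anticipated by those authors, and identify all admissible Archimedean generators. With no assumption on the dependence, we show that the classification holds in logarithmic mean, and we characterize asymptotic additivity.
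\end{abstract}

\section{Introduction}\label{sec:intro}

The Value-at-Risk (V@R) of a loss $X$ with distribution function $F$, at confidence level $p\in(0,1)$, is the quantile
\[
\VaR_p(X):=\inf\{x\in\mathbb R:F(x)\ge p\}.
\]
Fix $d\ge2$ and consider losses $X_1,\ldots,X_d\ge0$ with survival functions $\overline F_1,\ldots,\overline F_d$ and sum $S_d$. The effect of pooling them is measured by the diversification ratio
\begin{equation}\label{eq:D}
D_p:=\frac{\VaR_p(S_d)}{\sum_{i=1}^d\VaR_p(X_i)}.
\end{equation}
When the heaviest marginal tails are regularly varying with index $-\alpha$, one expects the \emph{trichotomy}
\begin{equation}\label{eq:tri}
\begin{cases}
\liminf_{p\uparrow1}D_p\ge1\quad\text{(asymptotic superadditivity)},&0<\alpha<1;\\
\lim_{p\uparrow1}D_p=1\quad\text{(asymptotic additivity)},&\alpha=1;\\
\limsup_{p\uparrow1}D_p\le1\quad\text{(asymptotic subadditivity)},&\alpha>1.
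\end{cases}
\end{equation}
This article finds the exact class of copulae for which \eqref{eq:tri} is true, and describes what replaces it for all other copulae.

For identical marginals with Archimedean dependence, the transition at $\alpha=1$ was established in \cite{enw09}. For multivariate regularly varying vectors, see \cite{bfg06,elw09,mr10}. Zhu et al.\ \cite{zlyxs23} gave sufficient conditions for copulae with a stable tail dependence function (STDF), by comparing each marginal with a risk of tail index one. Recently, Chen, Cheung, Ling, Tang and Yam \cite[Theorems 3.10 and 3.14]{cclty26} proved \eqref{eq:tri} without tail equivalence of the marginals, for Archimedean survival copulae whose generator is regularly varying at zero with a negative index. In their Section 5 they anticipate, with an outline of proof, a formula for $D_p$ that would extend \eqref{eq:tri} to every copula with an STDF. All of these conditions are sufficient ones, and all require the rescaled tail of the copula to converge.

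A second line of work concerns extremal dependence. Upper tail comonotonicity implies asymptotic additivity \cite{hj12,cltyy19}. In the other direction, sub- or superadditivity at \emph{all} confidence levels forces comonotonicity under suitable integrability conditions \cite{ik25,m25,clw26}.

We make no assumption on the copula. For risks in the Fr\'echet maximum domain of attraction (MDA), our results are as follows.
\begin{enumerate}
\item[i)] Unless the copula is upper tail comonotonic, it has two critical indices $\alpha_-\le1\le\alpha_+$, which delimit the exact ranges of asymptotic superadditivity and subadditivity (Theorem \ref{thm:critical}). Every pair in $[0,1]\times[1,\infty]$ occurs in every dimension (Theorem \ref{thm:sharp}).
\item[ii)] The trichotomy holds for all marginals if and only if the copula is \emph{tail homogeneous}. This means that the quotient whose limit would define the STDF is slowly varying; it need not converge. The same condition is necessary and sufficient for aggregation to preserve the Fr\'echet MDA. This is our main result, Theorem \ref{thm:main}. It yields the formula anticipated in \cite{cclty26} (Corollary \ref{cor:formula}) and an exact criterion for Archimedean generators (Theorem \ref{thm:arch}).
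\item[iii)] For every copula, \eqref{eq:tri} holds in logarithmic mean, and hence it holds whenever $D_p$ converges (Theorem \ref{thm:mean}). For a given portfolio, $D_p\to1$ is equivalent to regular variation of the tail of $S_d$ if $\alpha=1$, and to a weighted form of upper tail comonotonicity if $\alpha\ne1$ (Theorem \ref{thm:additive}).
\end{enumerate}
For Gumbel risks, we also replace the sufficient condition for additivity in \cite[Theorem 3.16]{cclty26} by a necessary and sufficient one (Theorem \ref{thm:gumbel}).

From \cite{cclty26} we take the device of passing to subsequences along which the marginal shares of V@R converge. We let the tail of the copula converge along the subsequence as well. The limit measures then need not be homogeneous, and the task is to recover their homogeneity from the behavior of V@R. This rests on a Cram\'er--Wold type lemma related to \cite{bdm02,bl09}.

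Section \ref{sec:prelim} sets up the model. Section \ref{sec:main} contains the results, for Fr\'echet risks in Section \ref{sec:frechet} and for Gumbel risks in Section \ref{sec:gumbel}. Section \ref{sec:examples} gives examples, and Section \ref{sec:discussion} concludes. A summary table and two longer proofs are in the appendices.

\section{Model and Preliminaries}\label{sec:prelim}

We write $|\bz|:=\sum_iz_i$ for $\bz\in[0,\infty)^d$ and $\Delta:=\{\br\in[0,\infty)^d:|\br|=1\}$. The set of points of $\Delta$ with all coordinates positive is $\Delta^\circ$.

\subsection{Survival Dependence and Tail Limits}

Let $\hC$ be a survival copula of $(X_1,\ldots,X_d)$, let $(U_1,\ldots,U_d)$ have distribution function $\hC$, and let $C$ be the distribution function of $(1-U_1,\ldots,1-U_d)$. The variables $Z_i:=1/U_i$ are standard Pareto. For a risk $X\ge0$, put $V_X(t):=\VaR_{1-1/t}(X)$ for $t>1$ and $V_X(t):=0$ for $0\le t\le1$. Thus, for $t>1$,
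\[
V_X(t)\le x\iff\PP(X>x)\le1/t.
\]
With $V_i:=V_{X_i}$, we may and do take $X_i=V_i(Z_i)$. The marginals need not be continuous.

For $\bx\in(0,\infty)^d$ and $t\ge\max_ix_i$, define
\[
\ell_t(\bx):=t\,\PP(Z_i>t/x_i\text{ for some }i)=t\left\{1-C\left(1-\frac{x_1}t,\ldots,1-\frac{x_d}t\right)\right\}.
\]
Note that $\max_ix_i\le\ell_t(\bx)\le|\bx|$. The STDF is $\ell:=\lim_{t\to\infty}\ell_t$, when this limit exists.

\begin{definition}[Tail homogeneity]
The survival copula $\hC$ is \emph{tail homogeneous} if
\[
\frac{\ell_{ct}(\bx)}{\ell_t(\bx)}\to1,\qquad t\to\infty,
\]
for all $c>0$ and $\bx\in(0,\infty)^d$.
\end{definition}

The existence of an STDF implies tail homogeneity, but not conversely; see Section \ref{sec:examples}. We call $\hC$ \emph{upper tail comonotonic} if $\hC(u,\ldots,u)/u\to1$ as $u\downarrow0$. By Boole's inequality, this holds if and only if
\[
\lambda_{ij}(t):=t\,\PP(Z_i>t,\ Z_j>t)\to1\qquad\text{for all }i<j.
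\]

On $\mathbb O:=[0,\infty)^d\setminus\{\mathbf 0\}$, consider the measures $\nu_t(B):=t\,\PP(\bZ/t\in B)$. Convergence of measures on $\mathbb O$ means convergence of the integrals of all bounded continuous functions that vanish near $\mathbf 0$. The Portmanteau theorem holds for sets bounded away from $\mathbf 0$; see \cite{hl06b}. Let $\cL$ be the set of all limits of $\nu_{t_n}$ with $t_n\to\infty$. For $c>0$, put $\nu^{(c)}(B):=c\,\nu(cB)$, and call $\nu$ \emph{homogeneous} if $\nu^{(c)}=\nu$ for all $c>0$.

\begin{lemma}[Tail limits]\label{lem:limits}
\begin{enumerate}
\item[(i)] Every sequence $t_n\to\infty$ has a subsequence along which $\nu_{t_n}$ converges. Each $\nu\in\cL$ satisfies $\nu(z_i>y)=1/y$ for all $i$ and $y>0$.
\item[(ii)] $\hC$ is tail homogeneous if and only if every $\nu\in\cL$ is homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nu_t(z_i>y)=\min(t,1/y)$. Hence the restrictions of the $\nu_t$ to each set $\{\max_iz_i\ge y\}$ are uniformly bounded and tight. Prokhorov's theorem and a diagonal argument give a convergent subsequence, and the marginal formula passes to the limit.

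For (ii), let $\ell_\nu(\bx):=\nu(z_i>1/x_i\text{ for some }i)$. This function gives the mass of the complement of every box $[\mathbf 0,\mathbf y]$ with positive sides, so it determines $\nu$. If $\nu_{t_n}\to\nu$, then $\nu_{ct_n}=\nu_{t_n}^{(c)}\to\nu^{(c)}$. The hyperplanes $\{z_i=y\}$, $y>0$, are null by (i), so $\ell_{ct_n}(\bx)\to\ell_{\nu^{(c)}}(\bx)\in(0,\infty)$. By (i), tail homogeneity is therefore equivalent to $\ell_{\nu^{(c)}}=\ell_\nu$ for all $\nu\in\cL$ and $c>0$.
\end{proof}

\subsection{Extreme-Value Domains and Dominating Risks}

We use the following standard facts \cite[Chapter 1]{df06}. A risk $X$ belongs to the Fr\'echet domain $\MDA(\Phi_\alpha)$ if and only if $\overline F\in\RV_{-\alpha}$, or equivalently $V_X\in\RV_{1/\alpha}$. It belongs to the Gumbel domain $\MDA(\Lambda)$ if and only if $\{V_X(ty)-V_X(t)\}/a(t)\to\ln y$ for all $y>0$ and some positive function $a$. In the latter case $V_X$ is slowly varying.

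\begin{definition}[Portfolios of index $\alpha$]
Let $0<\alpha<\infty$. We call $(X_1,\ldots,X_d)$ an \emph{$\alpha$-portfolio} if there is a nonempty set $I\subseteq\{1,\ldots,d\}$ of \emph{dominating risks} such that $X_i\in\MDA(\Phi_\alpha)$ for $i\in I$, and $\overline F_k(x)=o\bigl(\sum_{i\in I}\overline F_i(x)\bigr)$ as $x\to\infty$ for $k\notin I$.
\end{definition}

Tail equivalence is not required. The risks outside $I$ may, for instance, have a larger Fr\'echet index, belong to $\MDA(\Lambda)$, or be bounded. For large $t$, put
\[
A(t):=\sum_{i=1}^dV_i(t),\qquad r_i(t):=\frac{V_i(t)}{A(t)},\qquad D(t):=D_{1-1/t}=\frac{V_{S_d}(t)}{A(t)}.
\]
Since $S_d\ge\max_iX_i$ and $\PP(S_d>A(dt))\le\sum_i\PP(X_i>V_i(dt))\le1/t$, every portfolio satisfies
\begin{equation}\label{eq:apriori}
\frac1d\le D(t)\le\frac{A(dt)}{A(t)}.
\end{equation}

For an $\alpha$-portfolio, let $A_I:=\sum_{i\in I}V_i$. For $k\notin I$ and $\epsilon>0$, we have $\overline F_k(\epsilon A_I(t))=o\bigl(\sum_{i\in I}\overline F_i(\epsilon V_i(t))\bigr)=o(1/t)$, so $V_k=o(A_I)$. It follows that $A\in\RV_{1/\alpha}$, that $D(t)$ is bounded for large $t$, and that for all $i$ and $y>0$,
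\begin{equation}\label{eq:margins}
\frac{V_i(ty)}{A(t)}-r_i(t)y^{1/\alpha}\to0,\qquad r_i(ty)-r_i(t)\to0,\qquad t\to\infty.
\end{equation}

\section{Asymptotic Aggregation Properties of Value-at-Risk}\label{sec:main}

\subsection{Portfolios with Risks in Fr\'echet MDA}\label{sec:frechet}

We first study one portfolio with an arbitrary copula. We then fix the copula and ask what is true for all marginals.

\subsubsection{Arbitrary Dependence}

For $\br\in\Delta$ and $\alpha>0$, define the weighted power mean
\[
g_{\br,\alpha}(\bz):=\left(\sum_{i=1}^dr_iz_i^{1/\alpha}\right)^\alpha.
\]
It is homogeneous of degree one in $\bz$, nonincreasing in $\alpha$, and lies between $\max_ir_i^\alpha z_i$ and $\max_iz_i$. Moreover,
\begin{equation}\label{eq:means}
\sum_{i=1}^dr_i^\alpha z_i\le g_{\br,\alpha}(\bz)\le\sum_{i=1}^dr_iz_i\qquad\text{for }\alpha\ge1,
\end{equation}
and both inequalities are reversed for $\alpha\le1$. Given $\nu\in\cL$, put for $x,y>0$
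\[
N_{\br,\alpha}(x):=\nu(g_{\br,\alpha}>x),\qquad q_{\br,\alpha}(y):=\inf\{x>0:N_{\br,\alpha}(x)\le1/y\}.
\]
Both $xN_{\br,\alpha}(x)$ and $q_{\br,\alpha}(y)/y$ lie in $[d^{-\alpha},d]$. We drop the subscripts when they are clear.

A pair $(\nu,\br)$ is a \emph{joint limit} of an $\alpha$-portfolio, along $t_n\to\infty$, if $\nu_{t_n}\to\nu$ and $\br(t_n)\to\br$. Every sequence $t_n\to\infty$ has a subsequence with a joint limit. The \emph{Pareto portfolio} with weights $\br\in\Delta$ is the $\alpha$-portfolio $X_i=r_iZ_i^{1/\alpha}$. Its joint limits are exactly the pairs $(\nu,\br)$ with $\nu\in\cL$.

\begin{lemma}[Sequential V@R asymptotics]\label{lem:transfer}
For an $\alpha$-portfolio with any copula, the following hold.
\begin{enumerate}
\item[(i)] Along a joint limit, $D(t_ny)^\alpha\to q(y)/y$ at every continuity point $y$ of $q$.
\item[(ii)] $\limsup_{t\to\infty}D(t)\le1$ if and only if every joint limit has $N(x)\le1/x$ for all $x>0$. Likewise, $\liminf_{t\to\infty}D(t)\ge1$ if and only if every joint limit has $N(x)\ge1/x$ for all $x>0$.
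\item[(iii)] $S_d\in\MDA(\Phi_\alpha)$ if and only if for every joint limit there is a constant $\kappa$ with $N(x)=\kappa/x$ for all $x>0$. In that case $D(t_n)^\alpha\to\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G_n(\bz):=\{\sum_iV_i(t_nz_i)/A(t_n)\}^\alpha$, so that $(S_d/A(t_n))^\alpha=G_n(\bZ/t_n)$. By \eqref{eq:margins} and the monotonicity of the $V_i$, we have $G_n\to g$ uniformly on each cube $[0,R]^d$. Hence, for $0<\epsilon<x$ and large $n$,
\[
\nu_{t_n}(g>x+\epsilon)-\frac dR\le\nu_{t_n}(G_n>x)\le\nu_{t_n}(g\ge x-\epsilon)+\frac dR.
\]
By the Portmanteau theorem, at each continuity point $x$ of $N$,
\begin{equation}\label{eq:tailconv}
t_n\,\PP\bigl(S_d>x^{1/\alpha}A(t_n)\bigr)\to N(x).
\end{equation}
If $q$ is continuous at $y$, then $N(x)>1/y$ for $x<q(y)$ and $N(x)<1/y$ for $x>q(y)$. So \eqref{eq:tailconv} gives $\{V_{S_d}(t_ny)/A(t_n)\}^\alpha\to q(y)$. Since $\{A(t_ny)/A(t_n)\}^\alpha\to y$, (i) follows. The monotonicity of $V_{S_d}$ also gives
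\begin{equation}\label{eq:sandwich}
q(1-)\le\liminf_{n\to\infty}D(t_n)^\alpha\le\limsup_{n\to\infty}D(t_n)^\alpha\le q(1+).
\end{equation}

(ii) The inequality $N(x)\le1/x$ holds for all $x$ if and only if $q(y)\le y$ for all $y$. By monotonicity, it suffices to check the latter at continuity points. The same is true of the reversed inequalities. Necessity now follows from (i), and sufficiency from \eqref{eq:sandwich}.

(iii) Since $V_{S_d}=DA$, we have $S_d\in\MDA(\Phi_\alpha)$ if and only if $D$ is slowly varying. If it is, then (i) shows that $q(y)/y$ takes a single value $\kappa$ at all continuity points. Hence $q(y)=\kappa y$ and $N(x)=\kappa/x$. Conversely, if every joint limit has this form, then $D(t_ny)^\alpha\to\kappa>0$ for every $y$ by (i). Every sequence has a subsequence with a joint limit, so $D$ is slowly varying.
\end{proof}

\begin{theorem}[The trichotomy in logarithmic mean]\label{thm:mean}
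Consider an $\alpha$-portfolio with any copula.
\begin{enumerate}
\item[(i)] For every $T>1$,
\begin{align*}
\limsup_{t\to\infty}\int_t^{Tt}(D(s)-1)\frac{ds}s&\le\frac{\ln d}\alpha&&\text{if }\alpha\ge1,\\
\liminf_{t\to\infty}\int_t^{Tt}(D(s)-1)\frac{ds}s&\ge-\frac{\ln d}\alpha&&\text{if }\alpha\le1.
\end{align*}
Consequently, for any fixed $p_0$ close enough to $1$, \eqref{eq:tri} holds with $D_p$ replaced by
\[
\overline D_p:=\frac1{|\ln(1-p)|}\int_{p_0}^pD_v\,\frac{dv}{1-v}.
\]
\item[(ii)] If $S_d\in\MDA(\Phi_\alpha)$, and in particular if $D_p$ converges, then \eqref{eq:tri} itself holds. More precisely, for $\alpha\ge1$,
\[
\left(\sum_{i=1}^dr_i(t)^\alpha\right)^{1/\alpha}+o(1)\le D(t)\le1+o(1),
\]
and both inequalities are reversed for $\alpha\le1$.
\end{enumerate}
\end{theorem}

The proof rests on a non-asymptotic bound for the case $\alpha=1$.

\begin{lemma}\label{lem:entropy}
For every copula, $\ba\in\Delta$ and $p\in(0,1)$,
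\begin{equation}\label{eq:entropy}
0\le\int_0^p\left\{\VaR_v(\ba\cdot\bZ)-\frac1{1-v}\right\}dv\le\ln d.
\end{equation}
Consequently, for every $\nu\in\cL$ and $T>1$,
\begin{equation}\label{eq:window}
\left|\int_1^T\left(\frac{q_{\ba,1}(y)}y-1\right)\frac{dy}y\right|\le\ln d.
\end{equation}
\end{lemma}

\begin{proof}
We may discard the indices with $a_i=0$. The map $z\mapsto z\wedge y$ is concave and subadditive, so
\[
\sum_ia_i(Z_i\wedge y)\le(\ba\cdot\bZ)\wedge y\le\sum_ia_i\left(Z_i\wedge\frac y{a_i}\right).
\]
Since $\PP(Z_i>x)\le1/x$, we have $\EE[Z_i\wedge(y/a_i)]\le\EE[Z_1\wedge y]+\ln(1/a_i)$. Therefore
\[
0\le\EE[(\ba\cdot\bZ)\wedge y]-\EE[Z_1\wedge y]\le\sum_ia_i\ln\frac1{a_i}\le\ln d.
\]
For any risk $Y\ge0$,
\[
\int_0^p\VaR_v(Y)\,dv=\int_0^\infty\bigl(\PP(Y>x)-(1-p)\bigr)_+dx=\sup_{y>0}\bigl\{\EE[Y\wedge y]-(1-p)y\bigr\}.
\]
Applying this to $\ba\cdot\bZ$ and to $Z_1$ gives \eqref{eq:entropy}.

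For the Pareto portfolio with index one and weights $\ba$, \eqref{eq:entropy} says that $\int_1^t(D(s)-1)\,ds/s\in[0,\ln d]$ for all $t>1$. The integral over $[t_n,Tt_n]$ therefore lies in $[-\ln d,\ln d]$. Lemma \ref{lem:transfer}(i) and bounded convergence give \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We treat $\alpha\ge1$. For $\alpha\le1$, reverse the inequalities and use the opposite sides of \eqref{eq:window}. It suffices to argue along a joint limit $(\nu,\br)$. Put $w:=\sum_ir_i^\alpha$ and $a_i:=r_i^\alpha/w$. By \eqref{eq:means},
\begin{equation}\label{eq:qcompare}
w\,q_{\ba,1}\le q_{\br,\alpha}\le q_{\br,1}.
\end{equation}

(i) Bernoulli's inequality gives $\alpha(D-1)\le D^\alpha-1$. By Lemma \ref{lem:transfer}(i), bounded convergence, \eqref{eq:qcompare} and \eqref{eq:window},
\[
\limsup_{n\to\infty}\ \alpha\int_{t_n}^{Tt_n}(D(s)-1)\frac{ds}s\le\int_1^T\left(\frac{q_{\br,\alpha}(y)}y-1\right)\frac{dy}y\le\ln d.
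\]
Now substitute $s=1/(1-v)$ in $\overline D_p$ and cut the range of integration into intervals $[t,Tt]$. Since $D$ is bounded, we get $\limsup_{p\uparrow1}\overline D_p\le1+\ln d/(\alpha\ln T)$. Let $T\to\infty$.

(ii) If $D_p$ converges, its limit is positive and finite by \eqref{eq:apriori}, so $V_{S_d}\in\RV_{1/\alpha}$. If $S_d\in\MDA(\Phi_\alpha)$, Lemma \ref{lem:transfer}(iii) gives $q_{\br,\alpha}(y)=\kappa y$ and $D(t_n)^\alpha\to\kappa$. Integrate \eqref{eq:qcompare} against $dy/y^2$ over $[1,T]$. By \eqref{eq:window},
\[
w(\ln T-\ln d)\le\kappa\ln T\le\ln T+\ln d.
\]
Letting $T\to\infty$ yields $w\le\kappa\le1$.
\end{proof}

\begin{theorem}[Characterization of asymptotic additivity]\label{thm:additive}
Consider an $\alpha$-portfolio with any copula. If $\alpha=1$, then $D_p\to1$ if and only if $S_d\in\MDA(\Phi_1)$. If $\alpha\ne1$, the following are equivalent:
\begin{enumerate}
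\item[(a)] $D_p\to1$;
\item[(b)] $\liminf_{p\uparrow1}D_p\ge1$ in the case $\alpha>1$, and $\limsup_{p\uparrow1}D_p\le1$ in the case $\alpha<1$;
\item[(c)] $\delta(t):=\sum_{i<j}r_i(t)r_j(t)\{1-\lambda_{ij}(t)\}\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
That upper tail comonotonicity implies (a) is due to \cite{hj12,cltyy19}. The implication (b)$\Rightarrow$(c) supplies a converse. It is an asymptotic counterpart of the results in \cite{ik25,m25} and \cite[Proposition 1]{clw26}, and its proof applies the convexity argument behind those results to the limit measures.
\end{remark}

\begin{proof}
The case $\alpha=1$ follows from Theorem \ref{thm:mean}(ii) and $V_{S_d}=DA$. Let $\alpha\ne1$. Along a joint limit $(\nu,\br)$, \eqref{eq:margins} gives, for every $y>0$,
\[
\delta(t_ny)\to\sum_{i<j}r_ir_j\{1-y\,\nu(z_i>y,\,z_j>y)\}=\frac y2\sum_{i<j}r_ir_j\,\nu\bigl(\{z_i>y\}\triangle\{z_j>y\}\bigr).
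\]
Thus (c) holds if and only if every joint limit satisfies
\begin{equation}\label{eq:diag}
z_i=z_j\quad\nu\text{-a.e.}\qquad\text{whenever }r_ir_j>0.
\end{equation}
Under \eqref{eq:diag} we have $N(x)=1/x$, so (c)$\Rightarrow$(a) by Lemma \ref{lem:transfer}(ii). The implication (a)$\Rightarrow$(b) is trivial.

Assume (b), fix a joint limit, and write $x_i:=z_i^{1/\alpha}$. If $\alpha>1$, Lemma \ref{lem:transfer}(ii) gives $\nu(\br\cdot\bx>v)\ge v^{-\alpha}$ for all $v>0$. Hence, for $y>0$,
\[
\int(\br\cdot\bx-y)_+\,d\nu\ge\int_y^\infty v^{-\alpha}dv=\int\sum_ir_i(x_i-y)_+\,d\nu,
\]
and the middle term is finite. If $\alpha<1$, we obtain in the same way
\[
\int\bigl((\br\cdot\bx)\wedge y\bigr)\,d\nu\le\int_0^yv^{-\alpha}dv=\int\sum_ir_i(x_i\wedge y)\,d\nu<\infty.
\]
In each case Jensen's inequality orders the two integrands in the opposite way, strictly so if $x_i<y<x_j$ for some $i,j$ with $r_ir_j>0$. Hence $\nu(x_i<y<x_j)=0$ for all such $i,j$. Taking all rational $y>0$ gives \eqref{eq:diag}.
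\end{proof}

\subsubsection{The Critical Tail Indices of a Copula}

We now fix $\hC$. Every portfolio in the rest of Section \ref{sec:frechet} has this survival copula.

\begin{theorem}[Critical tail indices]\label{thm:critical}
If $\hC$ is upper tail comonotonic, then $D_p\to1$ for every $\alpha>0$ and every $\alpha$-portfolio. Otherwise there are $\alpha_-\in[0,1]$ and $\alpha_+\in[1,\infty]$ such that, for each $\alpha\in(0,\infty)$:
\begin{enumerate}
\item[(i)] $\liminf_{p\uparrow1}D_p\ge1$ for all $\alpha$-portfolios if and only if $\alpha\le\alpha_-$;
\item[(ii)] $\limsup_{p\uparrow1}D_p\le1$ for all $\alpha$-portfolios if and only if $\alpha\ge\alpha_+$.
\end{enumerate}
Outside these ranges, the inequality already fails for a Pareto portfolio with positive weights.
\end{theorem}

\begin{remark}
The monotonicity in $\alpha$ parallels \cite[Theorem 1]{clw26}, where weighted superadditivity at all confidence levels is shown to be preserved by increasing convex transformations.
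\end{remark}

\begin{proof}
The first assertion is known \cite{cltyy19}, and also follows from Lemma \ref{lem:transfer}(ii): as in \eqref{eq:diag}, every $\nu\in\cL$ is concentrated on the diagonal, so $N(x)=1/x$.

For any $\hC$, let $P^+$ be the set of $(\br,\alpha)\in\Delta\times(0,\infty)$ such that $\nu(g_{\br,\alpha}>x)\le1/x$ for all $\nu\in\cL$ and $x>0$. Define $P^-$ by the reversed inequality. We claim that both sets are closed. Let $(\br_n,\alpha_n)\to(\br,\alpha)$, so that $g_n:=g_{\br_n,\alpha_n}\to g:=g_{\br,\alpha}$ pointwise. All the sets $\{g_n>x\}$ lie in $\{\max_iz_i>x\}$, which has finite measure. By Fatou's lemma,
\[
\nu(g>x)\le\liminf_{n\to\infty}\nu(g_n>x)\le\limsup_{n\to\infty}\nu(g_n>x)\le\nu(g\ge x).
\]
Since $1/x$ is continuous, the claim follows.

Let $J^\pm:=\{\alpha:(\br,\alpha)\in P^\pm\text{ for all }\br\in\Delta\}$. By Lemma \ref{lem:transfer}(ii), all $\alpha$-portfolios are asymptotically subadditive if $\alpha\in J^+$. If $\alpha\notin J^+$, closedness provides $\br\in\Delta^\circ$ with $(\br,\alpha)\notin P^+$, and the corresponding Pareto portfolio is not asymptotically subadditive. The same holds for $J^-$ and superadditivity.

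The sets $J^\pm$ are closed in $(0,\infty)$. Since $g_{\br,\alpha}$ is nonincreasing in $\alpha$, the set $J^+$ contains every number above any of its points, and $J^-$ every positive number below any of its points. If $\hC$ is not upper tail comonotonic, condition (c) of Theorem \ref{thm:additive} fails for Pareto portfolios with equal weights. Hence (b) fails for each $\alpha\ne1$, so that $J^+\subseteq[1,\infty)$ and $J^-\subseteq(0,1]$. Take $\alpha_+:=\inf J^+$ and $\alpha_-:=\sup J^-$, with $\inf\varnothing=\infty$ and $\sup\varnothing=0$.
\end{proof}

The critical indices satisfy no further constraint.

\begin{theorem}[Sharpness]\label{thm:sharp}
For every $d\ge2$, each pair $(\alpha_-,\alpha_+)\in[0,1]\times[1,\infty]$ is the pair of critical indices of some $d$-dimensional copula that is not upper tail comonotonic.
\end{theorem}

\begin{proof}
See Appendix \ref{app:sharp}.
\end{proof}

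\subsubsection{Tail-Homogeneous Dependence}

\begin{theorem}[Characterization of the V@R trichotomy]\label{thm:main}
For any survival copula $\hC$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\hC$ is tail homogeneous;
\item[(b)] \eqref{eq:tri} holds for every $\alpha>0$ and every $\alpha$-portfolio;
\item[(c)] \eqref{eq:tri} holds for every $\alpha\ne1$ and every $\alpha$-portfolio;
\item[(d)] $(1-p)\VaR_p(\br\cdot\bZ)\to1$ as $p\uparrow1$, for all $\br$ in some nonempty relatively open subset of $\Delta^\circ$;
\item[(e)] $S_d\in\MDA(\Phi_\alpha)$ for every $\alpha>0$ and every $\alpha$-portfolio;
\item[(f)] for some $\alpha>0$, we have $\sum_ir_iZ_i^{1/\alpha}\in\MDA(\Phi_\alpha)$ for all $\br$ in some nonempty relatively open subset of $\Delta^\circ$.
\end{enumerate}
If $\hC$ is not upper tail comonotonic, these are also equivalent to $\alpha_-=\alpha_+=1$.
\end{theorem}

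\begin{remark}
The implications (a)$\Rightarrow$(b) and (a)$\Rightarrow$(e) contain Theorem 3.10 and Corollary 3.12 of \cite{cclty26}. In (c), both ranges $\alpha<1$ and $\alpha>1$ are needed, by Theorem \ref{thm:sharp}.
\end{remark}

The necessity of tail homogeneity comes from the next lemma.

\begin{lemma}[Homogeneity from projections]\label{lem:cw}
Let $\nu\in\cL$ and $\alpha>0$. Suppose that, for every $\br$ in a nonempty relatively open subset $O$ of $\Delta^\circ$, there is $\kappa(\br)$ such that $\nu(g_{\br,\alpha}>x)=\kappa(\br)/x$ for all $x>0$. Then $\nu$ is homogeneous.
\end{lemma}

\begin{remark}
For non-integer $\alpha$, this is close to the uniqueness theorems of \cite{bdm02,bl09}. The idea that projections fix a transform up to a polynomial along each ray appears in \cite{bl09}. For integer $\alpha$, including the central case $\alpha=1$, uniqueness is false \cite{hl06a,bl09}, and the lemma shows that homogeneity survives. For $\alpha=1$ it is an analogue of the fact that a random vector is $1$-stable if all its linear combinations are \cite[Theorem 2.1.5]{st94}.
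\end{remark}

\begin{proof}
Let $\mu$ be the image of $\nu$ under $\bz\mapsto(z_1^{1/\alpha},\ldots,z_d^{1/\alpha})$, and let $K$ be the open cone generated by $O$. For $\ba\in K$, there is $c(\ba)$ such that $\mu(\ba\cdot\bx>y)=c(\ba)y^{-\alpha}$ for all $y>0$. Also $\mu(|\bx|>y)\le d^{1+\alpha}y^{-\alpha}$, by Lemma \ref{lem:limits}(i). With $m:=\lfloor\alpha\rfloor+1$, this gives
\begin{equation}\label{eq:growth}
\int\min(1,|s\bx|^m)\,\mu(d\bx)=\int_0^1my^{m-1}\mu(|\bx|>y/s)\,dy\le\frac{m\,d^{1+\alpha}}{m-\alpha}\,s^\alpha,\qquad s>0.
\end{equation}
Define
\[
L(\ba):=\int\left\{e^{-\ba\cdot\bx}-\mathbf 1_{\{|\bx|\le1\}}\sum_{k=0}^{m-1}\frac{(-\ba\cdot\bx)^k}{k!}\right\}\mu(d\bx),\qquad\ba\in(0,\infty)^d.
\]
The integrand and each of its derivatives in $\ba$ are $O(\min(1,|\bx|^m))$, locally uniformly in $\ba$. So $L$ is smooth and may be differentiated under the integral sign. For $\ba\in K$,
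\[
(-1)^m\frac{d^m}{ds^m}L(s\ba)=\int(\ba\cdot\bx)^me^{-s\ba\cdot\bx}\mu(d\bx)=c(\ba)\,\alpha\,\Gamma(m-\alpha)\,s^{\alpha-m}.
\]
Integrating $m$ times shows that $s\mapsto L(s\ba)$ belongs to the space
\[
\mathcal F:=\operatorname{span}\{1,s,\ldots,s^{m-1},e_\alpha(s)\},\qquad
e_\alpha(s):=\begin{cases}s^\alpha,&\alpha\notin\mathbb N,\\ s^\alpha\ln s,&\alpha\in\mathbb N,\end{cases}
\]
of functions on $(0,\infty)$. This space is finite-dimensional, hence closed under pointwise limits. As $K$ is open, we may take difference quotients in $\ba$ in the direction $\mathbf e:=(1,\ldots,1)$. It follows that, for $\ba\in K$, the function
\[
M_{\ba}(s):=(-1)^m\frac{\partial^m}{\partial\tau^m}L\bigl(s(\ba+\tau\mathbf e)\bigr)\Big|_{\tau=0}=\int|s\bx|^me^{-\ba\cdot s\bx}\mu(d\bx)
\]
also belongs to $\mathcal F$.

By \eqref{eq:growth}, $s^{-\alpha}M_{\ba}(s)$ is bounded on $(0,\infty)$. Letting $s\downarrow0$ shows successively that the coefficients of the powers $s^k$ with $k<\alpha$ vanish and, for integer $\alpha$, that the coefficient of $s^\alpha\ln s$ vanishes. Therefore
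\begin{equation}\label{eq:laplace}
s^{-\alpha}M_{\ba}(s)=M_{\ba}(1),\qquad s>0,\ \ba\in K.
\end{equation}
Put $\mu_s(B):=s^{-\alpha}\mu(B/s)$. The measures $|\bx|^m\mu_s(d\bx)$ and $|\bx|^m\mu(d\bx)$ have finite Laplace transforms on $(0,\infty)^d$, and by \eqref{eq:laplace} these agree on the open set $K$. Hence $\mu_s=\mu$ on $\mathbb O$ for all $s>0$, which means that $\nu$ is homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(e). By Lemma \ref{lem:limits}(ii), each $\nu\in\cL$ is homogeneous, so $N(x)=N(1)/x$ for every joint limit. Apply Lemma \ref{lem:transfer}(iii).

(e)$\Rightarrow$(b) is Theorem \ref{thm:mean}(ii), and (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d). The closed sets $J^-$ and $J^+$ from the proof of Theorem \ref{thm:critical} contain $(0,1)$ and $(1,\infty)$, respectively. Both therefore contain $1$. So $D_p\to1$ for every $1$-portfolio, and in particular for $X_i=r_iZ_i$.

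(d)$\Rightarrow$(f) holds with $\alpha=1$, since (d) says that $V_{\br\cdot\bZ}(t)\sim t$.

(f)$\Rightarrow$(a). Apply Lemma \ref{lem:transfer}(iii) to the Pareto portfolios in (f). Every $\nu\in\cL$ then satisfies the hypothesis of Lemma \ref{lem:cw}, so it is homogeneous. Lemma \ref{lem:limits}(ii) gives (a).

Finally, by Theorem \ref{thm:critical}, $\alpha_-=\alpha_+=1$ is a restatement of (b).
\end{proof}

For a given portfolio, only the copula of the dominating risks matters, and it yields an explicit formula for the diversification ratio. Write $\bZ_I:=(Z_i)_{i\in I}$.

\begin{corollary}[Dominating Fr\'echet risks]\label{cor:formula}
Consider an $\alpha$-portfolio whose dominating subvector $(X_i)_{i\in I}$ has a tail-homogeneous survival copula. Then $S_d\in\MDA(\Phi_\alpha)$, the trichotomy \eqref{eq:tri} holds, and
\begin{equation}\label{eq:formula}
D(t)=\left\{\EE\left[\left(\sum_{i\in I}r_i(t)W_{i,t}^{1/\alpha}\right)^\alpha\right]\right\}^{1/\alpha}+o(1),\qquad t\to\infty,
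\end{equation}
where $\bW_t$ has the law of $|I|\,\bZ_I/|\bZ_I|$ given $|\bZ_I|>t$. If the subvector has an STDF $\ell(\bx)=\EE[\max_{i\in I}x_iW_i]$, with $W_i\ge0$ and $\EE[W_i]=1$, then \eqref{eq:formula} also holds with $\bW$ in place of $\bW_t$.
\end{corollary}

\begin{remark}
The first assertion contains \cite[Theorem 3.14]{cclty26}. The last one, with $I=\{1,\ldots,d\}$, is the formula (5.1) anticipated in \cite{cclty26}.
\end{remark}

\begin{proof}
Let $(\nu,\br)$ be a joint limit. Since $r_k=0$ for $k\notin I$, the function $g=g_{\br,\alpha}$ depends only on $\bz_I$. Let $\nu_I$ be the image of $\nu$ under $\bz\mapsto\bz_I$, with the origin removed. It is a tail limit for $\bZ_I$, hence homogeneous. So in the coordinates $\rho=|\bz_I|$ and $\theta=\bz_I/\rho$ it has the form $\rho^{-2}d\rho\,\sigma(d\theta)$. The marginal conditions give $\int\theta_i\,d\sigma=1$, so $\sigma$ has total mass $|I|$. Moreover, $N(x)=\kappa/x$ with $\kappa=\int g\,d\sigma$. Lemma \ref{lem:transfer}(iii) gives $S_d\in\MDA(\Phi_\alpha)$ and $D(t_n)^\alpha\to\kappa$, and Theorem \ref{thm:mean}(ii) gives \eqref{eq:tri}.

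Since $\nu_I(\rho=1)=0$, the law of $\bW_{t_n}/|I|$ converges weakly to $\sigma/|I|$. Hence the expectation in \eqref{eq:formula} also tends to $\kappa$ along $t_n$. This proves \eqref{eq:formula}.

If the STDF exists, the measure $B\mapsto\EE\int_0^\infty\mathbf 1_{\{\rho\bW\in B\}}\rho^{-2}d\rho$ assigns mass $\ell(\bx)$ to $\{z_i>1/x_i\text{ for some }i\in I\}$, so it equals $\nu_I$. Thus $\kappa=\EE[g(\bW)]$. By dominated convergence, with dominating variable $\max_iW_i$, the expectation in \eqref{eq:formula} formed with $\bW$ tends to $\kappa$ as well.
\end{proof}

\subsubsection{Archimedean Survival Dependence}

Let $\hC(u_1,\ldots,u_d)=\psi^{-1}(\sum_i\psi(u_i))$ be an Archimedean copula, so that $\psi$ is convex and strictly decreasing. If $\psi(0)<\infty$, the bivariate margins of $\hC$ vanish near the origin. The STDF is then $|\bx|$, and $\hC$ is tail homogeneous. For a strict generator, that is $\psi(0)=\infty$, let $\psi'$ be the right derivative and put
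\[
\gamma(u):=-\frac{u\psi'(u)}{\psi(u)},\qquad\lambda(u):=\frac{\psi^{-1}(2\psi(u))}u,\qquad0<u<1.
\]

\begin{theorem}[Admissible Archimedean generators]\label{thm:arch}
An Archimedean survival copula with a strict generator satisfies the equivalent conditions of Theorem \ref{thm:main} if and only if, for every $c>0$,
\begin{equation}\label{eq:arch}
\lambda(u)\left\{\frac1{1+\gamma(cu)}-\frac1{1+\gamma(u)}\right\}\to0,\qquad u\downarrow0.
\end{equation}
\end{theorem}

\begin{proof}
See Appendix \ref{app:arch}.
\end{proof}

By the monotone density theorem, the assumption in \cite{cclty26} implies that $\gamma(u)$ has a limit in $(0,\infty)$. Condition \eqref{eq:arch} also allows the limits $0$ and $\infty$, as well as slow oscillation of $\gamma(u)$.

\subsection{Portfolios with Gumbel Risks}\label{sec:gumbel}

For Gumbel risks with infinite right endpoints, V@R is asymptotically subadditive under any copula. It is asymptotically additive if $\hC(u,\ldots,u)/u$ has a positive limit; see \cite[Theorems 3.15 and 3.16]{cclty26}. We now give the exact condition. The sufficiency argument is essentially that of \cite{cclty26}, and the new part is necessity.

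\begin{theorem}[Asymptotic additivity for Gumbel risks]\label{thm:gumbel}
A survival copula $\hC$ gives $D_p\to1$ for all marginals in $\MDA(\Lambda)$ with infinite right endpoints if and only if
\[
\liminf_{u\downarrow0}\frac{\hC(u,\ldots,u)}u>0.
\]
\end{theorem}

\begin{proof}
Suppose that $\hC(u,\ldots,u)>cu$ for some $c>0$ and all small $u$. For large $t$, the event $\{\min_iZ_i>ct\}$ has probability greater than $1/t$, and $S_d\ge A(ct)$ on it. Together with \eqref{eq:apriori}, this gives $A(ct)\le V_{S_d}(t)\le A(dt)$. Since $A$ is slowly varying, $D(t)\to1$.

If the lower limit is zero, choose $t_n>1$ such that, with $\tau_n:=t_ne^{n^2}$,
\[
\PP\left(\min_iZ_i>t_n\right)\le\frac1{2\tau_n},\qquad t_{n+1}\ge\tau_n.
\]
Let $\epsilon(s):=1$ on $[1,t_1)$ and $\epsilon(s):=1/n$ on $[t_n,t_{n+1})$, and put $V(t):=\exp\int_1^t\epsilon(s)\,ds/s$. The function $\epsilon$ is slowly varying and tends to zero, so $\{V(ty)-V(t)\}/\{\epsilon(t)V(t)\}\to\ln y$. Also $V(\tau_n)=e^nV(t_n)$. Hence the risks $X_i:=V(Z_i)$ belong to $\MDA(\Lambda)$ and are unbounded.

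The event $\{\min_iZ_i>t_n\}\cup\{\max_iZ_i>2d\tau_n\}$ has probability at most $1/\tau_n$. Outside it, $S_d\le V(t_n)+(d-1)V(2d\tau_n)$. Therefore
\[
D(\tau_n)\le\frac{e^{-n}+(d-1)(2d)^{1/n}}d\to1-\frac1d.\qedhere
\]
\end{proof}

\section{Illustrations}\label{sec:examples}

\subsection{Two Archimedean generators}

Let $d=2$. For a smooth function $\omega$ with $|\omega'|\le1$, put
\[
\psi(u):=e^{G(-\ln u)}-1,\qquad G(s):=\int_0^s\{2+\sin\omega(v)\}\,dv.
\]
At $u=e^{-s}$ we have $u^2\psi''(u)=(G''+G'+G'^2)e^G>0$, so $\psi$ is a strict generator. Moreover, $\gamma(u)=2+\sin\omega(-\ln u)+o(1)$, and $\lambda(u)\ge1/2$ because $\psi(u/2)\ge2\psi(u)$.

For $\omega(s)=\ln(1+s)$, condition \eqref{eq:arch} holds, so the trichotomy holds for all marginals. Yet $\lambda(u)$ has both $2^{-1}$ and $2^{-1/3}$ as limit points, so there is no STDF. This copula lies outside the settings of \cite{cclty26,zlyxs23}.

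For $\omega(s)=s$, condition \eqref{eq:arch} fails. By Theorem \ref{thm:main}, V@R then fails to be asymptotically additive for $r_1Z_1+r_2Z_2$, for a dense set of weights. Thus some condition on the generator is indispensable.

\subsection{A copula with the largest possible oscillation}

This example repeats, at infinitely many scales, the countermonotonic tail coupling that gives the worst-case V@R of two risks \cite{r82}. Let $b_n:=1/n!$. Let $U_1$ be uniform, and put $U_2:=b_n+b_{n+1}-U_1$ when $U_1\in(b_{n+1},b_n]$. Take $X_i:=U_i^{-1/\alpha}$. By convexity of $u\mapsto u^{-1/\alpha}$, for $n\ge2$,
\[
S_2\le b_n^{-1/\alpha}+b_{n-1}^{-1/\alpha}\ \text{ on }\{U_1>b_n\},\qquad
S_2\ge2\left(\frac{b_n+b_{n+1}}2\right)^{-1/\alpha}\ \text{ on }\{U_1\le b_n\}.
\]
Evaluate $D_p$ at $1-p=b_n$ and at $1-p=(1-1/n)b_n$, and use \eqref{eq:apriori}. For every $\alpha>0$, this gives
\[
\liminf_{p\uparrow1}D_p=\frac12,\qquad\limsup_{p\uparrow1}D_p=2^{1/\alpha}.
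\]
These are the extreme values allowed by \eqref{eq:apriori}. All three parts of \eqref{eq:tri} fail for identical Pareto marginals, although all three hold in logarithmic mean.

\section{Discussion}\label{sec:discussion}

The transition at $\alpha=1$ has two separate causes. The first is the comparison of power means with the arithmetic mean, together with the bound \eqref{eq:entropy}. It is present for every copula and forces the trichotomy on average. The second is tail homogeneity, which prevents $D_p$ from fluctuating when $1-p$ changes by a bounded factor. Theorem \ref{thm:main} shows that this is exactly what is needed to remove the averaging for all marginals. In particular, additivity for Pareto risks of index one implies the whole classification.

Our results are of first order and concern nonnegative risks. They give no rates of convergence, and they do not classify portfolios whose dominating marginals lie in no maximum domain of attraction.

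\appendix

\section{Summary of the Characterizations}

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Marginals}&\textbf{Property as $p\uparrow1$}&\textbf{Holds if and only if}\\
\midrule
All $\alpha$-portfolios, all $\alpha$&Trichotomy \eqref{eq:tri}&$\hC$ is tail homogeneous\\
All $\alpha$-portfolios, one $\alpha$&$\liminf D_p\ge1$&$\alpha\le\alpha_-$\\
All $\alpha$-portfolios, one $\alpha$&$\limsup D_p\le1$&$\alpha\ge\alpha_+$\\
\midrule
One $\alpha$-portfolio&\eqref{eq:tri} in logarithmic mean&Always\\
One $\alpha$-portfolio, $\alpha=1$&$D_p\to1$&$S_d\in\MDA(\Phi_1)$\\
One $\alpha$-portfolio, $\alpha\ne1$&$D_p\to1$&$\delta(t)\to0$\\
\midrule
All unbounded Gumbel risks&$D_p\to1$&$\liminf_{u\downarrow0}\hC(u,\ldots,u)/u>0$\\
\bottomrule
\end{tabular}
\end{center}
The second and third rows refer to copulae that are not upper tail comonotonic.

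\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

\emph{Construction.} Given the target pair, put $\beta:=1-1/\alpha_+\in[0,1]$ and $\eta:=1/\alpha_--1\in[0,\infty]$. Choose $\beta_n,\eta_n\in(0,\infty)$ with $\beta_n\to\beta$ and $\eta_n\to\eta$. Let $s_1:=\ln d$ and $s_{n+1}:=s_n+n/\eta_n+n/\beta_n$, and define
\[
\varphi(s):=\min\{\eta_n(s-s_n),\ \beta_n(s_{n+1}-s)\},\qquad s_n\le s\le s_{n+1}.
\]
Thus $\varphi$ rises from $0$ to $n$ with slope $\eta_n$, and returns to $0$ with slope $-\beta_n$. For $\rho,t\ge d$, put
\[
f(\rho):=e^{-\varphi(\ln\rho)}\in(0,1],\qquad H(t):=\int_t^\infty f(\rho)\rho^{-2}d\rho\le\frac1t.
\]
Let $\pi$ be the standard Pareto law conditioned on $[1,d]$. Define the law of $\bZ$ as the sum of the following measures:
\begin{enumerate}
\item[1)] mass $(1-f(\rho))\rho^{-2}d\rho$ at the points $(\rho,\ldots,\rho)$, $\rho>d$;
\item[2)] for each $i$, mass $f(\rho)\rho^{-2}d\rho$ with $z_i=\rho>d$, the other coordinates being independent with law $\pi$;
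\item[3)] the remaining mass $1-1/d-(d-1)H(d)\ge0$, distributed as $\pi^{\otimes d}$.
\end{enumerate}
Each $Z_i$ has density $\rho^{-2}$ on $(d,\infty)$, and its law restricted to $[1,d]$ is $(1-1/d)\pi$. So $Z_i$ is standard Pareto, and $U_i:=1/Z_i$ defines a copula $\hC$.

Let $\br\in\Delta^\circ$ and $w_i:=r_i^\alpha$. On the $i$th component in 2), the event $g_{\br,\alpha}(\bz)>t$ amounts to $\rho>(1+o(1))t/w_i$, uniformly in the other coordinates. Hence
\begin{equation}\label{eq:test}
B(t):=t\,\PP\bigl(g_{\br,\alpha}(\bZ)>t\bigr)=1+t\left\{\sum_{i=1}^dH(t/w_i)-H(t)\right\}+o(1).
\end{equation}
By \eqref{eq:tailconv}, if $\nu_{t_n}\to\nu$ then $B(t_nx)\to xN(x)$ at the continuity points of $N$. Since $B(t)/t$ is monotone, it follows that $(\br,\alpha)\in P^+$ if and only if $\limsup_{t\to\infty}B(t)\le1$. Likewise, $(\br,\alpha)\in P^-$ if and only if $\liminf_{t\to\infty}B(t)\ge1$. Here $P^\pm$, and $J^\pm$ below, are the closed sets from the proof of Theorem \ref{thm:critical}.

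\medskip\noindent
\emph{Inside the ranges.} Fix $\epsilon>0$ and $w\in(0,1)$. We have $H(t/w)=w\int_t^\infty f(\rho/w)\rho^{-2}d\rho$, and the slopes of $\varphi$ eventually lie in $[-\beta-\epsilon,\eta+\epsilon]$. So for large $t$,
\[
w^{1+\eta+\epsilon}\le\frac{H(t/w)}{H(t)}\le w^{1-\beta-\epsilon},
\]
where the left side is $0$ if $\eta=\infty$. Recall that $0\le tH(t)\le1$. If $\alpha\ge\alpha_+$, then $\sum_iw_i^{1-\beta}=\sum_ir_i^{\alpha/\alpha_+}\le1$, and letting $\epsilon\downarrow0$ in \eqref{eq:test} gives $\limsup B(t)\le1$. If $\alpha\le\alpha_-$, then $\sum_iw_i^{1+\eta}=\sum_ir_i^{\alpha/\alpha_-}\ge1$, and $\liminf B(t)\ge1$. Since $\Delta^\circ$ is dense in $\Delta$, we obtain $\alpha\in J^+$ and $\alpha\in J^-$, respectively.

\medskip\noindent
\emph{Outside the ranges.} As $n\to\infty$,
\[
f(\rho e^{s_n})\to f_*(\rho):=\begin{cases}\rho^\beta,&0<\rho\le1,\\ \rho^{-\eta},&\rho>1,\end{cases}
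\]
where $\rho^{-\infty}:=0$. Put $H_*(x):=\int_x^\infty f_*(\rho)\rho^{-2}d\rho$ and take $r_i=1/d$. By \eqref{eq:test} and dominated convergence, for each $x>0$,
\begin{equation}\label{eq:testlimit}
B(xe^{s_n})\to1+x\{d\,H_*(d^\alpha x)-H_*(x)\}.
\end{equation}
The function $H_*$ is regularly varying at zero with index $\beta-1$, including the case $\beta=1$. If $\alpha<\alpha_+$, then $d\,H_*(d^\alpha x)/H_*(x)\to d^{1-\alpha/\alpha_+}>1$ as $x\downarrow0$. So the limit in \eqref{eq:testlimit} exceeds $1$ for small $x$, and $\alpha\notin J^+$.

Now let $\alpha>\alpha_-$. If $\eta<\infty$, take $x=1$, for which $d\,H_*(d^\alpha)/H_*(1)=d^{1-\alpha/\alpha_-}<1$. If $\eta=\infty$, take $x=d^{-\alpha}$, for which $H_*(d^\alpha x)=0<H_*(x)$. In both cases the limit in \eqref{eq:testlimit} is below $1$, so $\alpha\notin J^-$.

Finally, $t\,\PP(\min_iZ_i>t)=1-tH(t)$ tends to $1-H_*(1/2)/2<1$ along $t=e^{s_n}/2$. Hence $\hC$ is not upper tail comonotonic, and its critical indices are the prescribed ones.\qed

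\section{Proof of Theorem \ref{thm:arch}}\label{app:arch}

Let $u_n\to0$ be such that $\nu_{1/u_n}\to\nu$. For $J\subseteq\{1,\ldots,d\}$ with $|J|\ge2$ and positive $x_i$, put
\[
R_J(\bx):=\nu(z_i>1/x_i\text{ for all }i\in J)=\lim_{n\to\infty}\frac1{u_n}\psi^{-1}\left(\sum_{i\in J}\psi(u_nx_i)\right).
\]
By inclusion--exclusion, $\nu$ is homogeneous if and only if every $R_J$ is homogeneous of degree one. Write $R:=R_{\{1,2\}}$, and note that $\lambda(u_nx)\to R(x,x)/x$.

\medskip\noindent
\emph{Sufficiency.} Assume \eqref{eq:arch}. If $R(x,x)=0$ for all $x$, then all $R_J$ vanish and $\nu$ is homogeneous. Otherwise $\lambda(u_nx_0)$ has a positive limit for some $x_0$. Apply \eqref{eq:arch} at $u=u_nx_0$ and pass to a subsequence. We obtain $\gamma_0\in[0,\infty]$ such that $\gamma(u_nx)\to\gamma_0$ for every $x>0$. We claim that
\begin{equation}\label{eq:psiratio}
h_n(y):=\frac{\psi(u_ny)}{\psi(u_nx)}\to\left(\frac yx\right)^{-\gamma_0},\qquad y>x>0.
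\end{equation}
If $\gamma_0=\infty$, this follows from Fatou's lemma, because $-\ln h_n(y)=\int_x^y\gamma(u_nv)\,dv/v$. If $\gamma_0<\infty$, write
\[
h_n(y)=1-\int_x^y\frac{\gamma(u_nv)h_n(v)}v\,dv.
\]
By convexity, the integrand is at most $\gamma(u_nx)/x$, which is bounded in $n$. So the $h_n$ are bounded and equicontinuous on $[x,\infty)$. Every limit point $h$ solves $h(y)=1-\gamma_0\int_x^yh(v)\,dv/v$, which proves \eqref{eq:psiratio}.

By \eqref{eq:psiratio} and the monotonicity of $\psi$,
\[
R_J(\bx)=\begin{cases}0,&\gamma_0=0,\\ \bigl(\sum_{i\in J}x_i^{-\gamma_0}\bigr)^{-1/\gamma_0},&0<\gamma_0<\infty,\\ \min_{i\in J}x_i,&\gamma_0=\infty.\end{cases}
\]
Thus every $\nu\in\cL$ is homogeneous, and Lemma \ref{lem:limits}(ii) applies.

\medskip\noindent
\emph{Necessity.} Assume tail homogeneity. Then $R$ is homogeneous, so $\lambda(u_nx)\to\lambda_0:=R(1,1)$ for every $x>0$. By Lemma \ref{lem:limits}(i), it suffices to verify \eqref{eq:arch} along a subsequence of $u_n$. This is trivial if $\lambda_0=0$. In the other cases we show that, along a subsequence, $\gamma(u_nx)$ has a limit in $[0,\infty]$ that does not depend on $x$.

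Suppose that $\lambda_0=1$. Fix $x>0$ and $c>1$, and let $v:=u_nx$. Eventually $\lambda(cv)\ge1/c$, that is, $\psi(cv)\le\psi(v)/2$. By convexity,
\[
\gamma(v)\ge\frac{\psi(v)-\psi(cv)}{(c-1)\psi(v)}\ge\frac1{2(c-1)}.
\]
Letting $c\downarrow1$ shows that $\gamma(u_nx)\to\infty$.

Suppose that $0<\lambda_0<1$, and now put $h_n(x):=\psi(u_nx)/\psi(u_n)$. Fix $c\in(\lambda_0,1)$. For each $x$, eventually $\lambda(u_nx)\le c$, that is, $h_n(cx)\le2h_n(x)$. Since $h_n(1)=1$, iteration shows that $h_n(x)$ is bounded and bounded away from zero for each $x$. By convexity, a subsequence converges locally uniformly on $(0,\infty)$ to a positive convex function $h$.

As $R(x,y)\ge\lambda_0\min(x,y)>0$, we may pass to the limit in the definition of $R$ and obtain $h(R(x,y))=h(x)+h(y)$. With $\lambda_1:=R(\lambda_0,1)$, the homogeneity of $R$ gives
\[
h(\lambda_0x)=2h(x),\qquad h(\lambda_1x)=h(\lambda_0x)+h(x)=3h(x).
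\]
Define $\gamma_0$ by $\lambda_0^{-\gamma_0}=2$, and let $k(x):=x^{\gamma_0}h(x)$. This function is continuous and positive, and $k(\lambda_0x)=k(x)$. Hence it is bounded and bounded away from zero. The relation $k(\lambda_1x)=3\lambda_1^{\gamma_0}k(x)$ then forces $\lambda_1^{-\gamma_0}=3$. So $s\mapsto k(e^s)$ has the periods $(\ln2)/\gamma_0$ and $(\ln3)/\gamma_0$, whose ratio is irrational. Thus $k$ is constant and $h(x)=x^{-\gamma_0}$.

The right derivatives of convergent convex functions converge wherever the limit is differentiable. Therefore $\gamma(u_nx)=-xh_n'(x)/h_n(x)\to\gamma_0$ for every $x>0$, which gives \eqref{eq:arch}.\qed

\end{document}
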